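# An Ideal Multilateral Index Number System for International Comparisons: Existence, Uniqueness and the Consistency of Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multilateral methods used in international comparisons each fail some of the standard tests. We determine which of these failures can be avoided. We give a multilateral version of Fisher's ideal index that passes all of Diewert's multilateral tests except additivity, satisfies factor reversal, is superlative, and is a true index in Afriat's sense whenever one exists. Among methods based on the cost of each country's basket at each country's prices, exactly two are symmetric, homogeneous and consistent under the merging of arbitrary countries. This index is the only one of the two that is true. We also show that Diewert's full list, including additivity, is consistent, although no differentiable method satisfies it. Finally, we find all the consistent subsets of sixteen tests, and bound the error of the index by an observable measure of connectedness.

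*Keywords:* purchasing power parities, Fisher index, test approach, true indexes, max-balancing, connected graphs

*JEL classification:* C43, E31

## 1. Introduction

Purchasing power parities (PPPs) convert national expenditures into comparable volumes, and the results depend on the formula used. For two countries there is a widely accepted choice. Fisher's ideal index has strong test properties, is exact for a flexible functional form (Diewert, 1976), and lies between the Laspeyres and Paasche bounds. No formula has the same standing for three or more countries.

Hajargasht and Rao (2018) establish when the Geary-Khamis (GK), Iklé, Rao and related systems have unique positive solutions. This leaves the question of which system to use. In the comparisons of Balk (1996, 2008) and Diewert (1999), no method passes every test. Two requirements in particular pull in opposite directions. Doubling all the quantities of a country should double its relative volume, and splitting a country into proportional parts should not affect other countries. The Gini-Eltetö-Köves-Szulc (GEKS) method weights countries equally and meets only the first. GK and van IJzeren's weighted balanced method weight them by size and meet only the second. Spanning-tree methods (Hill, 1999) avoid weights but are discontinuous in the data.

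The economic approach has a similar gap. GEKS is superlative, but it can give volumes that no homothetic utility function consistent with the data could produce. The index of Dowrick and Quiggin (1997) is built from Afriat's bounds, which require the data to be consistent with common homothetic tastes. Wu (2025) extends that approach by using a consistent group of countries as the hub of a star system. In the negative direction, van Veelen (2002) shows that reasonable comparisons of two countries cannot be independent of third countries. To our knowledge, it has remained unknown whether the other difficulties reflect impossibilities of this kind or only the formulas that have been tried.

This paper answers that question.

(i) We give a system, called the *bloc-Fisher* system, that passes all of Diewert's tests except additivity. It satisfies factor reversal, is superlative, and is a true index whenever one exists.

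(ii) We characterize it. Among methods based on cross values, symmetry, homogeneity and consistency in aggregation leave exactly two, although the aggregation formula is not specified in advance. Afriat's bounds exclude the other one.

(iii) We prove that no differentiable method has these properties. This explains why smooth formulas have not achieved them.

(iv) We find every consistent subset of sixteen tests, in the spirit of Eichhorn's (1976) study of Fisher's bilateral tests. In particular, all of Diewert's tests, additivity included, can be passed at once.

(v) Hajargasht and Rao close by suggesting that the strength of connectedness bears on reliability. We prove a bound of this kind for the new system.

The main tool is the max-balancing of Schneider and Schneider (1991). The unique solvability of the balancing equations is their theorem. What is new here is the resulting index and the results (i)–(v).

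Section 2 sets out the notation and the tests, Section 3 defines three systems, and Section 4 states and proves the theorems. Appendix A collects the mathematical tools.

## 2. Notation and Basic Concepts

There are $M\ge2$ countries and $N\ge2$ commodities. Country $k$ has a strictly positive price vector $p^k$ and a strictly positive quantity vector $q^k$. A *bloc* is a nonempty proper subset of the countries.

### 2.1. Volumes, Parities and the Value Table

The *value table* is the matrix $V_{jk}=p^j\cdot q^k$. The Laspeyres and Fisher quantity indexes of $k$ relative to $j$, and the logarithmic Laspeyres-Paasche spread, are

$$L_{jk}=\frac{V_{jk}}{V_{jj}},\qquad F_{jk}=\sqrt{\frac{L_{jk}}{L_{kj}}},\qquad D_{jk}=\ln (L_{jk}L_{kj}).$$

A *method* assigns to every data set, with any number of countries, positive volumes $Q_1,\dots,Q_M$, defined up to a common factor. The parities are $PPP_k=V_{kk}/Q_k$ and the shares are $S_k=Q_k/\sum_lQ_l$.

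### 2.2. True Indexes

Let $U$ be continuous, concave, nondecreasing and linearly homogeneous on $\mathbb R^N_+$, and positive on positive vectors. We say that $U$ *generates* the data if each $q^k$ maximizes $U$ subject to $p^k\cdot q\le V_{kk}$. Volumes form a *true index* if they are proportional to the $U(q^k)$ for some such $U$. By Afriat's criterion (Lemma A.2), this holds if and only if

$$Q_k/Q_j\le L_{jk}\qquad\text{for all }j,k.\tag{1}$$

### 2.3. Tests for Multilateral Systems

Tests T1–T12 follow Diewert (1999). Numbering and wording vary in the literature, so we state the versions used here.

- **T1 (Continuity).** The shares are continuous in the data.
- **T2 (Proportional quantities).** If $q^k=\beta_kq$ for all $k$, then $Q_k\propto\beta_k$.
- **T3 (Proportional prices).** If $p^k=\alpha_kp$ for all $k$, then $Q_k\propto p\cdot q^k$.
- **T4 (Commensurability).** The shares do not depend on the units in which commodities are measured.
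- **T5 (Commodity reversal).** The shares do not depend on the order of the commodities.
- **T6 (Country reversal).** Permuting the countries permutes the shares.
- **T7 (Monetary units).** Multiplying any $p^k$ by a positive number leaves the shares unchanged.
- **T8 (Homogeneity).** Multiplying $q^k$ by $\lambda>0$ multiplies $Q_k/Q_j$ by $\lambda$ for all $j\ne k$.
- **T9 (Monotonicity).** $S_k$ is strictly increasing in each component of $q^k$.
- **T10 (Country partitioning).** Suppose that the members of a bloc have data $(\alpha_kp,\beta_kq)$ with $\sum\beta_k=1$. Then their volumes are proportional to the $\beta_k$, and replacing the bloc by one country with data $(p,q)$ leaves the other shares unchanged.
- **T11 (Bilateral consistency).** If the countries form two such blocs, with data $(p,q)$ and $(p',q')$, then the ratio of the total volumes of the blocs is the Fisher index of these data.
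- **T12 (Additivity).** For each data set there is a vector $\pi\gg0$ with $Q_k\propto\pi\cdot q^k$.

We add four familiar requirements. The first is the weak ranking restriction of van Veelen (2002).

- **T13 (Dominance).** If $q^j\gg q^k$, then $Q_j>Q_k$.
- **T14 (Factor reversal).** When prices and quantities are interchanged, the method returns numbers proportional to the $PPP_k$.
- **T15 (Superlativity).** Suppose that $U$ generates the data, and that $U$ or its unit cost function equals the square root of a quadratic form on a neighbourhood of the observations. Then $Q_k\propto U(q^k)$.
- **T16 (True index).** Whenever a true index exists, the method returns one.

## 3. Three Multilateral Index Number Systems

### 3.1. The Bloc-Fisher System

For given parities and volumes, put

$$R_{jk}=\frac{V_{jk}}{PPP_j\,Q_k}.$$

This is the cost in country $j$, in the common currency, of one unit of volume with the composition of country $k$'s basket. The *bloc-Fisher system* is

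$$R_{kk}=1\qquad(k=1,\dots,M),\tag{2a}$$

$$\min_{j\in B,\;k\notin B}R_{jk}=\min_{j\in B,\;k\notin B}R_{kj}\qquad\text{for every bloc }B.\tag{2b}$$

To interpret (2b), multiply all volumes outside $B$ by $t$. The Laspeyres and Paasche bounds between the two groups require $1/R_{kj}\le t\le R_{jk}$. Equation (2b) says that $t=1$ is the geometric mean of the tightest upper bound and the tightest lower bound. Thus every bloc is linked to the rest of the world by Fisher's rule. Replacing the minima by products gives GEKS, and replacing them by sums gives the balanced method of van IJzeren (1956).

**Example 1.** Let $M=3$, $V_{12}=8$, and let all other entries of $V$ equal one. (By Lemma A.3, every positive table arises from data.) By (1), the only true index has equal volumes, and these solve (2). GEKS gives $Q_2/Q_1=2$. If country 3 is split in two, the GEKS ratio becomes $8^{1/4}$. Hence GEKS fails T16 and T10.

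### 3.2. The Envelope System

Let $v_{jk}=\ln V_{jk}$, and let $\mathcal X$ be the affine space of matrices

$$X_{jk}=v_{jk}+a_j-x_k,\qquad a,x\in\mathbb R^M.\tag{3}$$

A matrix $X\in\mathcal X$ determines $(a,x)$ up to a common additive constant. It therefore determines volumes $Q_k=e^{x_k}$ up to a factor. Define

$$\mathcal F_1=\{X\in\mathcal X: X_{kk}=0\ \text{for all }k\},\qquad \mathcal F_2=\{X\in\mathcal X: X_{jk}\ge0\ \text{for all }j,k\}.$$

On $\mathcal F_1$ we have $X_{jk}=\ln R_{jk}=\ln L_{jk}+x_j-x_k$. By (1), the true indexes correspond to the elements of $\mathcal F_1\cap\mathcal F_2$.

The *lexicographic problem* on either set has two parts. First minimize the largest diagonal entry, then the second largest, and so on. Subject to this, maximize the smallest entry of the matrix, then the second smallest, and so on.

The *envelope system* takes its volumes from the solution on $\mathcal F_2$. We show below that these volumes are the values $W(q^k)$ of one utility function,

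$$W(q)=\min_j\,e^{a_j}\,p^j\cdot q,\tag{4}$$

whether or not the data are consistent with common tastes. The diagonal entries measure inefficiency in the manner of Afriat (1972).

### 3.3. The Two-Pole System

The third system is additive. Write $\operatorname{mid}$ for the average of the largest and smallest members of a list. Let $z^j$ be the vector $\ln p^j$ with the mean of its components subtracted from each component. For commodities $i,l$ put

$$c_i=\operatorname{mid}_j z^j_i,\qquad H_{il}=\operatorname{mid}_j\,(z^j_i-c_i)(z^j_l-c_l).$$

Let $\lambda_1\ge\lambda_2$ be the two largest eigenvalues of the symmetric matrix $H$, counted with multiplicity. Let $d$ be $\sqrt{\lambda_1-\lambda_2}$ times a unit eigenvector for $\lambda_1$. Then $d$ is determined up to sign. The *poles* $\pi^\pm=\exp(c\pm d)$, taken componentwise, are two price vectors that depend only on the observed prices. The *two-pole system* is

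$$t_k=\ln\frac{\pi^+\cdot q^k}{\pi^-\cdot q^k},\qquad \tau=\operatorname{mid}_k t_k,\qquad \pi=e^{-\tau/2}\pi^++e^{\tau/2}\pi^-,\qquad Q_k=\pi\cdot q^k.\tag{5}$$

Changing the sign of $d$ exchanges the poles and changes the sign of $\tau$, so $\pi$ is well defined.

## 4. Existence, Uniqueness and Consistency Theorems

### 4.1. An Existence Theorem for an Ideal System

**Theorem 1.** *For every data set, the bloc-Fisher and envelope systems each determine positive volumes, uniquely up to a common factor. Both have locally Lipschitz shares and pass T1–T11, T15 and T16. The bloc-Fisher system also passes T14, and the envelope system also passes T13. The two coincide whenever a true index exists.*

Two remarks are in order before the proof.

- System (2b) has $2^{M-1}-1$ distinct equations in $M-1$ unknown ratios. It can nevertheless be solved in polynomial time by the algorithm of Schneider and Schneider (1991).
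- Existence and uniqueness use only $V_{jk}>0$. They therefore extend to the nonnegative quantity matrices of Hajargasht and Rao (2018), connected or not. This is because the systems use the prices of commodities in countries that do not consume them.

We use the following relation. For $X\ne X'$, say that $X$ **beats** $X'$ in either of two cases:

1. The diagonals differ, and $\max X_{kk}<\max X'_{kk}$, where both maxima are over the $k$ with $X_{kk}\ne X'_{kk}$.
2. The diagonals agree, and $\min X_{jk}>\min X'_{jk}$, where both minima are over the $(j,k)$ with $X_{jk}\ne X'_{jk}$.

By Lemma A.1, the lexicographic problem on $\mathcal F_1$ or $\mathcal F_2$ has exactly one solution, and it is the only feasible matrix that beats every other feasible matrix. The theorem will follow from three lemmas.

**Lemma 1.** *A matrix $X\in\mathcal F_1$ solves the lexicographic problem on $\mathcal F_1$ if and only if $R=(e^{X_{jk}})$ satisfies (2b).*

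*Proof of Necessity.* The elements of $\mathcal F_1$ are the matrices $X'_{jk}=X_{jk}+\xi_j-\xi_k$ with $\xi\in\mathbb R^M$. For a bloc $B$, let $\mu$ and $\mu'$ be the minima of $X_{jk}$ and of $X_{kj}$ over $j\in B$, $k\notin B$. Take $\xi=t\mathbf 1_B$ with $t\neq0$. Since $X$ beats $X'$,

$$\min(\mu+t,\mu'-t)<\min(\mu,\mu').$$

If $\mu\ne\mu'$, this fails for $t=(\mu'-\mu)/2$.

*Proof of Sufficiency.* Let $\xi$ be nonconstant. Let $\mu$ be the minimum of $X_{jk}$ over the pairs with $\xi_j\ne\xi_k$. Choose a bloc $B=\{l:\xi_l\le\theta\}$ that separates a pair attaining $\mu$. Every pair separated by $B$ has $\xi_j\ne\xi_k$, so by (2b) the minimum of $X$ in each direction across $B$ is $\mu$. Take $j\in B$ and $k\notin B$ with $X_{jk}=\mu$. Then $X'_{jk}<\mu$, so $X$ beats $X'$. ∎

**Lemma 2.** *Both lexicographic problems have the following properties.*

*(a) Multiplying rows or columns of $V$ by positive numbers leaves the solution $X$ unchanged.*

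*(b) Permuting the countries permutes $X$, and transposing $V$ transposes $X$.*

*(c) If a country is listed twice, the copies receive equal volumes and the volume ratios of the original countries are unchanged.*

*Proof.* Rescaling leaves $\mathcal X$ unchanged, which gives (a). Permutation and transposition preserve feasibility and the relation "beats", which gives (b).

For (c), let country $M+1$ be a copy of country $M$, and let $\tilde X$ be the solution for the enlarged table. By (b) and uniqueness, $\tilde X$ is invariant under the exchange of the copies. In particular $\tilde X_{1,M}=\tilde X_{1,M+1}$ and $\tilde X_{M,1}=\tilde X_{M+1,1}$. Hence the copies have the same $x$ and the same $a$, and $\tilde X$ arises from a feasible $X$ by repeating the last row and column.

Any other feasible $X'$ can be enlarged in the same way, and $\tilde X$ beats the result. Repetition does not change the maxima and minima in the definition of "beats". So $X$ beats $X'$, and $X$ is the solution for the original table. ∎

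The next lemma uses a lattice argument of the kind developed by Topkis (1978).

**Lemma 3.** *In either problem, replace $v_{jr}$ by $v_{jr}+\varepsilon_j$ for $j=1,\dots,M$, leaving the other columns unchanged. Then for every $k\ne r$, the change in $x_r-x_k$ lies between $\min_j\varepsilon_j$ and $\max_j\varepsilon_j$.*

*Proof.* Suppose first that $\varepsilon\ge0$. Let $X$ and $X'$ be the solutions for the old table $v$ and the new table $v'$. Represent them by $(a,x)$ and $(a',x')$ with $x_r=x'_r=0$. Define

$$Z_{jk}=v_{jk}+\max(a_j,a'_j)-\max(x_k,x'_k),\qquad Z'_{jk}=v'_{jk}+\min(a_j,a'_j)-\min(x_k,x'_k).$$

Then $Z+Z'=X+X'$.

Each $Z_{jk}$ lies between $X_{jk}$ and $X'_{jk}$. For $k\ne r$, this is because $\max(a_j,a_j')-\max(x_k,x_k')$ lies between $a_j-x_k$ and $a'_j-x'_k$. For $k=r$, either $a_j\ge a'_j$ and $Z_{jr}=X_{jr}$, or $X_{jr}<Z_{jr}=v_{jr}+a'_j\le X'_{jr}$. It follows that $Z'_{jk}$ also lies between $X_{jk}$ and $X'_{jk}$. Hence $Z$ is feasible for $v$ and $Z'$ is feasible for $v'$.

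Suppose that $Z\ne X$. The entries where $Z$ differs from $X$ are exactly those where $Z'$ differs from $X'$. Moreover, $X$ beats $Z$ and $X'$ beats $Z'$. If some of these entries are diagonal, then taking maxima over those diagonal entries gives

$$\max(\max Z,\max Z')>\max(\max X,\max X').$$

Otherwise, taking minima over all the differing entries gives

$$\min(\min Z,\min Z')<\min(\min X,\min X').$$

Both contradict the previous paragraph. So $Z=X$. Since $\max(x_r,x_r')=x_r$, this forces $\max(x_k,x_k')=x_k$ for all $k$. Thus $x_r-x_k$ does not fall.

For general $\varepsilon$, Lemma 2(a) shows that adding a constant to column $r$ adds that constant to $x_r-x_k$. Applying the first case to $\varepsilon-(\min_j\varepsilon_j)\mathbf 1$ gives the lower bound. Exchanging the two tables gives the upper bound. ∎

*Proof of Theorem 1.* Existence and uniqueness follow from Lemmas A.1 and 1. We now check the tests.

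*T1 and T9.* Change the columns of $v$ one at a time. By Lemma 3, each $x_j-x_k$ changes by at most $2M\max_{l,r}|v'_{lr}-v_{lr}|$. So the shares are locally Lipschitz. Raising a component of $q^r$ raises every entry of column $r$ strictly. By Lemma 3 it raises every ratio $Q_r/Q_k$, $k\ne r$, strictly.

*T4–T8.* The volumes depend only on $V$, which gives T4 and T5. Lemma 2(a,b) gives T6, T7 and T8.

*T2 and T3.* In both cases, rescaling rows and columns turns $V$ into a table of ones. That table has equal volumes by T6. Undoing the column scalings gives the required volumes.

*T10 and T11.* By T7 and T8, we may give each member of the bloc the data $(p,q)$ and afterwards multiply its volume by $\beta_k$. Lemma 2(c) then gives T10 and reduces T11 to $M=2$. For $M=2$, rescale $q^2$ so that $F_{12}=1$, and rescale $p^2$ so that $V_{11}=V_{22}$. Then $V_{12}=V_{21}$, and T6 gives $Q_1=Q_2$. By T8, the original ratio $Q_2/Q_1$ is the original Fisher index.

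*T13 for the envelope system.* Every column of the solution contains a zero. Otherwise we could raise the corresponding $x_k$ slightly and stay in $\mathcal F_2$, lowering $X_{kk}$ and changing no other diagonal entry. Hence $Q_k=W(q^k)$ with $W$ as in (4), and $W$ is strictly increasing.

*T14 for the bloc-Fisher system.* Interchanging prices and quantities transposes $V$. System (2) is unchanged when $V$ is transposed and $PPP$ and $Q$ are interchanged.

*T16 and coincidence.* Suppose that $X^0\in\mathcal F_1\cap\mathcal F_2$. The solution on $\mathcal F_1$ maximizes the smallest entry, so it is nonnegative. The solution on $\mathcal F_2$ minimizes the largest diagonal entry, so its diagonal is zero. Both therefore lie in $\mathcal F_1\cap\mathcal F_2$ and give true indexes. If they differed, each would beat the other, which is impossible.

*T15.* Put $Q_k=U(q^k)$ and $PPP_k=V_{kk}/Q_k$. Suppose that $U(q)=(q^\top Aq)^{1/2}$ near the observations, with $A$ symmetric. The first-order conditions and Euler's theorem give $p^j/PPP_j=\nabla U(q^j)=Aq^j/Q_j$. Hence

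$$R_{jk}=\frac{(q^j)^\top Aq^k}{Q_jQ_k}.$$

Suppose instead that the unit cost function is $(p^\top Ap)^{1/2}$ near the observations. Its value at $p^k$ is $PPP_k$, and Shephard's lemma gives $q^k/Q_k=Ap^k/PPP_k$. Hence

$$R_{jk}=\frac{(p^j)^\top Ap^k}{PPP_j\,PPP_k}.$$

In both cases $R$ is symmetric, so it satisfies (2). The envelope system gives the same volumes because a true index exists. ∎

### 4.2. A Uniqueness Theorem

Test T10 concerns the merging of proportional countries. We now ask which methods are consistent when arbitrary countries are merged.

A *table method* assigns volumes to every positive square table $V$ of size at least two, and uses the data only through $V$. GEKS and van IJzeren's balanced methods are examples. For table methods, T7 and T8 refer to the scaling of rows and columns.

Call a table *settled* if its diagonal entries are one and the method assigns it equal volumes. Under T7 and T8, every table has exactly one settled rescaling, namely the matrix $R$ formed from the method's own parities and volumes.

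A *mean* is a continuous, symmetric, linearly homogeneous function $m:(0,\infty)^2\to(0,\infty)$ with $m(1,1)=1$.

*Axiom of Consistency in Aggregation.* There are means $m$ and $m'$ with the following property. Take any settled table with at least three countries, and replace any two countries $j,k$ by a union $*$ with

$$R_{*l}=m(R_{jl},R_{kl}),\qquad R_{l*}=m'(R_{lj},R_{lk}),\qquad R_{**}=1.$$

Then the new table is settled.

In other words, if two countries are merged at the parities that the method itself has computed, the comparison does not need to be revised. The axiom does not prescribe how the costs of the two members are averaged.

The *mirror image* of a table method $Q$ is the method $V\mapsto(1/Q_k(V^-))_k$, where $V^-_{jk}=1/V_{jk}$.

**Theorem 2.** *A table method satisfies T6, T7, T8 and consistency in aggregation if and only if it is the bloc-Fisher system or its mirror image. Of these two, only the bloc-Fisher system passes T16.*

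The theorem does not assume that the method is continuous or monotone. Step 3 of the proof adapts an idea from Sobolev's (1975) characterization of the prenucleolus, which is to embed a given problem in a symmetric one. The cycle property used there appears in Rothblum, Schneider and Schneider (1992).

*Proof of Sufficiency.* For the bloc-Fisher system, the settled tables are those satisfying (2). Take $m=m'=\min$. Each bloc of the merged table corresponds to a bloc of the original table with the same two minima in (2b). So the merged table is settled. Tests T6–T8 hold by Lemma 2.

Taking the mirror image preserves T6–T8 and replaces each settled table by its entrywise reciprocal. The mirror image therefore satisfies the axiom with $m=m'=\max$, and its settled tables satisfy (2b) with maxima. The table of Example 1 violates that condition for $B=\{1\}$, so the mirror image fails T16.

*Proof of Necessity.* We use two observations. By T6, a table with unit diagonal is settled if it is invariant under a transitive group of permutations of the countries. Since the settled rescaling is unique, a $2\times2$ table with unit diagonal is then settled if and only if $R_{12}=R_{21}$.

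*Step 1: $m=m'$.* Index three countries by the integers modulo 3, and put $R_{jj}=1$, $R_{j,j+1}=\alpha$ and $R_{j,j+2}=\beta$. This table is settled. Merging countries 1 and 2 gives $R_{*0}=m(\beta,\alpha)$ and $R_{0*}=m'(\alpha,\beta)$. These must be equal.

*Step 2: $m$ is the minimum or the maximum.* Index four countries modulo 4. Put $R_{j,j+3}=\gamma$, and let all other entries be one. This table is settled. Merge countries 1 and 2, and then merge the union with country 3. The result has $R_{0*}=m(1,\gamma)$ and $R_{*0}=m(m(\gamma,1),1)$, and these must be equal.

Let $\varphi(t)=\ln m(1,e^t)$. The equality just obtained, together with the symmetry and homogeneity of $m$, gives

$$\varphi(\varphi(t))=\varphi(t),\qquad \varphi(t)=t+\varphi(-t),\qquad\varphi(0)=0.\tag{6}$$

The range $J$ of $\varphi$ is an interval containing 0, and $\varphi$ is the identity on $J$. If $t$ and $-t$ both lie in $J$, the second identity gives $t=0$. So $J\subseteq(-\infty,0]$ or $J\subseteq[0,\infty)$.

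In the first case, (6) gives $\varphi(t)\le t$, so $J=(-\infty,0]$. Then $\varphi(t)=t$ for $t\le0$, and (6) gives $\varphi(t)=0$ for $t\ge0$. Thus $m=\min$. In the second case the same argument gives $m=\max$. By passing to the mirror image, we may assume that $m=\min$.

*Step 3: the method is the bloc-Fisher system.* By Theorem 1, T7 and T8, it is enough to show that every table $R$ satisfying (2) is settled.

Fix $j\ne k$. Let $B$ be the set of countries that can be reached from $k$ along arcs $l\to l'$ with $R_{ll'}\le R_{jk}$, including $k$ itself. If $j\notin B$, then every entry leaving $B$ exceeds $R_{jk}$, while the entry $R_{jk}$ enters $B$. This contradicts (2b). So the arc $j\to k$ lies on a simple directed cycle whose entries are all at most $R_{jk}$. Let $\sigma_{jk}$ be the permutation that moves each country on this cycle to its successor and fixes the other countries.

For a permutation $\sigma\neq\mathrm{id}$ of $\{1,\dots,M\}$, put

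$$w(\sigma)=\max\{R_{l,\sigma(l)}:\sigma(l)\ne l\},$$

and put $w(\mathrm{id})=1$. If $\sigma(j)=k$, then $w(\sigma)\ge R_{jk}$, with equality for $\sigma=\sigma_{jk}$. Hence

$$\min\{w(\sigma):\sigma(j)=k\}=R_{jk}\qquad(j\ne k).\tag{7}$$

Now form a table with $M!$ countries, one for each permutation $g$, by setting $\tilde R_{gh}=w(hg^{-1})$. This table has unit diagonal. It is invariant under the maps $g\mapsto gf$, where $f$ is any permutation, and these maps act transitively. So it is settled.

For each $j$, merge the countries of $B_j=\{g:g(1)=j\}$ into a single union, two at a time. The table remains settled at every step. For $j\ne k$, the final entry from $B_j$ to $B_k$ is

$$\min_{g\in B_j,\;h\in B_k}w(hg^{-1})=\min_{\sigma(j)=k}w(\sigma)=R_{jk},$$

by (7). So the final table is $R$, and $R$ is settled. ∎

### 4.3. An Impossibility Theorem for Differentiable Systems

The systems of Theorem 1 are locally Lipschitz but have kinks. The next theorem shows that kinks cannot be avoided.

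**Theorem 3.** *(a) No method whose shares are differentiable in the data for $M\le5$ passes T2, T3, T6, T8 and T10.*

*(b) If $N\ge3$, no method whose shares are differentiable in the data for $M=3$ passes T16.*

*Proof of (a).* By T8 and T10, listing a country twice does not change the volume ratios of the others. Write $\omega=(p,q)$ for the data of one country, and fix $\omega_1,\omega_2$. Let $G_n$ be $\ln(Q_1/Q_2)$ as a function of the data of $n$ further countries. Each $G_n$ is symmetric by T6, and

$$G_2(\omega,\omega)=G_1(\omega),\qquad G_3(\omega,\omega,\omega')=G_2(\omega,\omega').$$

By symmetry and the chain rule, the gradient of $G_n$ in its last argument at $(\omega,\dots,\omega)$ is $\nabla G_1(\omega)/n$ for $n=2,3$. Differentiating the second identity in $\omega'$ at $\omega'=\omega$ gives $\nabla G_1/3=\nabla G_1/2$. So $\nabla G_1=0$, and $G_1$ is a constant $f(\omega_1,\omega_2)$.

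By T6, the same function $f$ compares each pair in a world of three countries. Hence

$$f(\omega_1,\omega_2)+f(\omega_2,\omega_3)=f(\omega_1,\omega_3).$$

Taking the third country to be a copy of the first, T2 and T3 give

$$f((p,q),(p',q))=0,\qquad f((p,q),(p,q'))=\ln\frac{p\cdot q}{p\cdot q'}.$$

The conflict that remains is the familiar one with independence of third countries (compare van Veelen, 2002). Compute $f((p,q),(p',q'))$ once through $(p,q')$ and once through $(p',q)$. This gives $p\cdot q/p\cdot q'=p'\cdot q/p'\cdot q'$ for all positive vectors, which is false for $N\ge2$.

*Proof of (b).* Choose $p\gg0$ and three linearly independent positive baskets with $p\cdot q^k=1$. Every table near the table of ones is obtained from these baskets by prices that depend affinely on the table and equal $p$ at the table of ones. So the volume ratios are functions of $V$ that are differentiable at that point.

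If one off-diagonal entry is raised, equal volumes remain the only true index, as in Example 1. Hence all partial derivatives with respect to off-diagonal entries vanish.

Now consider $V_{jk}=e^{t(\xi_k-\xi_j)}$ with $\xi$ nonconstant. Only off-diagonal entries vary, so the volume ratios have derivative zero at $t=0$. But by (1), the only true index is $Q_k\propto e^{t\xi_k}$. This is a contradiction. ∎

### 4.4. The Consistent Sets of Tests

Fix any $N\ge2$. Call a set of tests *consistent* if some method passes all of them.

**Theorem 4.** *A subset of T1–T16 is consistent if and only if it contains none of the pairs*

$$\{\mathrm{T12},\mathrm{T14}\},\qquad\{\mathrm{T12},\mathrm{T15}\},\qquad\{\mathrm{T12},\mathrm{T16}\},\qquad\{\mathrm{T13},\mathrm{T14}\}.$$

*There are exactly three maximal consistent sets, and they are attained by the systems of Section 3:*

| System | T1–T11 | Additivity T12 | Dominance T13 | Factor reversal T14 | Superlative and true T15, T16 |
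|---|---|---|---|---|---|
| Bloc-Fisher | yes | no | no | yes | yes |
| Envelope | yes | no | yes | no | yes |
| Two-pole | yes | yes | yes | no | no |

The four conflicts are elementary, and the one between additivity and superlativity is well known (Diewert, 1999). The content of the theorem is that there are no others. We need one more lemma.

**Lemma 4.** *The two-pole system passes T1–T13, and its reference prices $\pi$ are continuous in the data.*

*Proof.* Tests T2, T12 and T13 follow from $Q_k=\pi\cdot q^k$. Tests T5, T6 and T7 are clear from the construction.

*T1.* The matrix $dd^\top$ is the positive semidefinite part of $H-\lambda_2I$, so it is continuous in the data. Thus $d$ is continuous up to sign. Since $\pi$ is a continuous function of $c$, $d$ and the quantities, and is even in $d$, it is continuous in the data.

*T3.* If all prices are proportional to $p$, then $z^j=c$ for every $j$. So $d=0$ and $\pi\propto p$.

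*T4.* A change of units adds one common vector to all the $z^j$ and to $c$, and leaves $H$ unchanged. Both poles are converted to the new units, up to a common factor. The $t_k$ and the volume ratios are therefore unchanged.

*T8 and T10.* The vector $\pi$ depends only on the set of price directions and the set of quantity directions that occur. It is therefore unaffected by scaling a basket or by partitioning a country. Both tests then follow from $Q_k=\pi\cdot q^k$.

*T11.* Suppose that the $z^j$ take the values $z$ and $z'$. Then $c=(z+z')/2$ and $H=d_0d_0^\top$, where $d_0=(z-z')/2$. So $d=\pm d_0$, and the poles are proportional to the price vectors of the two blocs. Equation (5) can be written as

$$Q_k=2\cosh\!\Big(\frac{t_k-\tau}{2}\Big)\sqrt{(\pi^+\cdot q^k)(\pi^-\cdot q^k)}.$$

The $t_k$ take at most two values, so $|t_k-\tau|$ is the same for all $k$. The ratio of the bloc totals is therefore the Fisher index.

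*T9.* Raise a component of $q^r$. The poles do not move. The numbers $\ln(\pi^+\cdot q^r)$ and $\ln(\pi^-\cdot q^r)$ rise by amounts $\alpha,\beta>0$, and we may label the poles so that $\alpha\ge\beta$. Then $t_r$ rises by $\alpha-\beta$, and $\tau$ rises by some $\theta\in[0,\alpha-\beta]$.

Normalize the volumes as $Q_k=e^{-\tau}\pi^+\cdot q^k+\pi^-\cdot q^k$. For $k\ne r$, the volume $Q_k$ does not rise. The two terms of $Q_r$ are multiplied by $e^{\alpha-\theta}\ge e^\beta>1$ and by $e^\beta>1$. Hence $S_r$ rises strictly. ∎

*Proof of Theorem 4: Sufficiency.* Take a set of tests that contains none of the four pairs. If it contains T12, it is a subset of T1–T13, and Lemma 4 applies. If it contains T14, it contains neither T12 nor T13, so the bloc-Fisher system passes it. If it contains neither T12 nor T14, the envelope system passes it.

*Necessity.* For $N=2$, take four countries with $q^k=(k,5-k)$ and $p^k=(5-k,k)$. These data are generated by $U=\sqrt{q_1q_2}$. For $N>2$, divide the second commodity equally into $N-1$ commodities with the same price, and use $U=\sqrt{q_1(q_2+\dots+q_N)}$.

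Under T12, $Q_k$ is an affine function of $k$. Test T15 requires $Q\propto(2,\sqrt6,\sqrt6,2)$, which is not affine. Test T16 requires $Q_1\le\frac{11}{12}Q_2$ and $Q_4\le\frac{11}{12}Q_3$, so $Q_k$ would have to be both strictly increasing and strictly decreasing. Hence T12 conflicts with T15 and with T16.

Next choose positive vectors with $(p\cdot q)(p'\cdot q')>(p\cdot q')(p'\cdot q)$. For $\lambda>1$, take four countries with data

$$(p,q),\qquad(\lambda p,\lambda q'),\qquad(p',q'),\qquad(\lambda p',\lambda q).$$

Test T13 gives $Q_2>Q_3$ and $Q_4>Q_1$. Together with T14, it also gives $PPP_2>PPP_1$ and $PPP_4>PPP_3$. Multiplying these inequalities gives $V_{22}V_{44}>V_{11}V_{33}$, that is,

$$\lambda^4(p\cdot q')(p'\cdot q)>(p\cdot q)(p'\cdot q').$$

This is false for $\lambda$ near one. So T13 conflicts with T14. Since T12 implies T13, it also conflicts with T14. ∎

**Corollary 1.** *Tests T1–T12 can all be passed with continuous reference prices. They cannot all be passed with reference prices that are differentiable in the data.*

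*Proof.* The first statement is Lemma 4. Differentiable reference prices give differentiable shares, so the second follows from Theorem 3(a). ∎

Test T16 refers to homothetic tastes. For $N\ge3$, its analogue for general tastes is incompatible with T8. To see this, take a table with unit diagonal, $V_{j,j+1}=1/2$ and $V_{j+1,j}=4$, with indices modulo 3. Some $j$ has $Q_{j+1}\ge Q_j$, say $j=1$. Multiply $q^2$ by $3/2$ and make $q^3$ very small. The revealed preference relation is now acyclic, and basket 1 is strictly revealed preferred to basket 2. Yet T8 gives $Q_2>Q_1$.

### 4.5. Strength of Connectedness and Reliability

Join countries $j\neq k$ by an edge when $D_{jk}\le\delta$, and let $\delta^*$ be the smallest $\delta$ for which this graph is connected. The number $\delta^*$ is observable. It is small when all countries can be linked through similar neighbours, even if some pairs are very different.

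**Theorem 5.** *Suppose that $U$ generates the data. Let $Q$ be the bloc-Fisher volumes, and put $\epsilon_k=\ln(Q_k/U(q^k))$.*

*(a) The error $|\epsilon_j-\epsilon_k|$ is at most the sum of the spreads along any path from $j$ to $k$. In particular, it is at most $(M-1)\delta^*$.*

*(b) Suppose that the baskets, scaled to sum to one, lie in a compact convex subset $K$ of the open simplex. Suppose also that $U$ is $C^3$ near $K$, and that on $K$ its Hessian is negative definite in the directions parallel to the simplex. Then*

$$|\epsilon_j-\epsilon_k|\le C\,(M-1)\,(\delta^*)^{3/2},$$

*where $C$ depends only on $U$ and $K$.*

*Proof.* Let $s_{jk}=\ln L_{jk}-\ln(U(q^k)/U(q^j))$. Then $s_{jk}\ge0$ by (1), and $s_{jk}+s_{kj}=D_{jk}$. The solution matrix is $X_{jk}=s_{jk}+\epsilon_j-\epsilon_k$, and it is nonnegative by T16. Hence $\epsilon_k-\epsilon_j\le s_{jk}\le D_{jk}$. Summing along a path gives (a).

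For (b), arrange the $\epsilon_k$ in increasing order and consider a gap $g>0$ between consecutive values. Let $B$ be the bloc below the gap, and let $\mu$ be the common minimum of $X$ in the two directions across $B$. Some pair separated by $B$ has $X_{jk}+X_{kj}=D_{jk}\le\delta^*$, so $\mu\le\delta^*/2$.

Choose $j\in B$ and $k\notin B$ with $X_{kj}=\mu$. Since $\epsilon_k-\epsilon_j\ge g$ and $X_{jk}\ge X_{kj}$, we have

$$s_{kj}\le\delta^*/2,\qquad 2g\le s_{jk}-s_{kj}.\tag{8}$$

Scaling the baskets does not change $s$, so take them in $K$ and put $\eta=q^k-q^j$. The first-order conditions and Euler's theorem give $s_{jk}=\ln(1+b_{jk}/U(q^k))$, where

$$b_{jk}=U(q^j)+\nabla U(q^j)\cdot(q^k-q^j)-U(q^k).$$

Put $\kappa(t)=-\eta^\top\nabla^2U(q^j+t\eta)\,\eta$. Taylor's formula gives

$$b_{jk}=\int_0^1(1-t)\kappa(t)\,dt,\qquad b_{kj}=\int_0^1t\,\kappa(t)\,dt.$$

Here $\kappa(t)$ lies between two positive multiples of $|\eta|^2$, and $\kappa(t)-\kappa(0)=O(|\eta|^3)$. Also $U(q^k)-U(q^j)=O(|\eta|)$. All the constants depend only on $U$ and $K$. Therefore

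$$s_{kj}\ge C_1|\eta|^2,\qquad|s_{jk}-s_{kj}|\le C_2|\eta|^3,$$

with $C_1>0$. By (8), $g\le C(\delta^*)^{3/2}$. There are at most $M-1$ gaps, which proves (b). ∎

## 5. Conclusion

Homogeneity, invariance to the partitioning of countries, superlativity and respect for Afriat's bounds can all be achieved by one continuous multilateral system. That system applies Fisher's rule between every bloc and the rest of the world. Among table methods, it is the only symmetric, homogeneous and true one that is consistent in aggregation. Differentiability has to be given up. Once it is, the only conflicts among the sixteen tests are the four pairs of Theorem 4.

Two qualifications matter for applications. The economic guarantees concern homothetic tastes. Also, the systems rely on the tightest links between countries, so they do not average out measurement errors as GEKS does, although Lemma 3 bounds the effect of such errors. Their performance on data from the International Comparison Program remains to be studied.

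## References

Afriat, S. N. (1972). Efficiency estimation of production functions. *International Economic Review*, 13, 568–598.

Afriat, S. N. (1981). On the constructability of consistent price indices between several periods simultaneously. In A. Deaton (Ed.), *Essays in the Theory and Measurement of Consumer Behaviour*. Cambridge University Press.

Balk, B. M. (1996). A comparison of ten methods for multilateral international price and volume comparison. *Journal of Official Statistics*, 12, 199–222.

Balk, B. M. (2008). *Price and Quantity Index Numbers*. Cambridge University Press.

Diewert, W. E. (1973). Afriat and revealed preference theory. *Review of Economic Studies*, 40, 419–425.

Diewert, W. E. (1976). Exact and superlative index numbers. *Journal of Econometrics*, 4, 115–145.

Diewert, W. E. (1999). Axiomatic and economic approaches to international comparisons. In A. Heston and R. E. Lipsey (Eds.), *International and Interarea Comparisons of Income, Output, and Prices*. University of Chicago Press.

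Dowrick, S., and Quiggin, J. (1997). True measures of GDP and convergence. *American Economic Review*, 87, 41–64.

Eichhorn, W. (1976). Fisher's tests revisited. *Econometrica*, 44, 247–256.

Hajargasht, G., and Rao, D. S. P. (2018). Multilateral index number systems for international price comparisons: Properties, existence and uniqueness. arXiv:1811.04197.

Hill, R. J. (1999). Comparing price levels across countries using minimum-spanning trees. *Review of Economics and Statistics*, 81, 135–142.

Rothblum, U. G., Schneider, H., and Schneider, M. H. (1992). Characterizations of max-balanced flows. *Discrete Applied Mathematics*, 39, 241–261.

Schmeidler, D. (1969). The nucleolus of a characteristic function game. *SIAM Journal on Applied Mathematics*, 17, 1163–1170.

Schneider, H., and Schneider, M. H. (1991). Max-balancing weighted directed graphs and matrix scaling. *Mathematics of Operations Research*, 16, 208–222.

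Sobolev, A. I. (1975). The characterization of optimality principles in cooperative games by functional equations (in Russian). *Mathematical Methods in the Social Sciences*, 6, 94–151.

Topkis, D. M. (1978). Minimizing a submodular function on a lattice. *Operations Research*, 26, 305–321.

van IJzeren, J. (1956). *Three Methods of Comparing the Purchasing Power of Currencies*. Netherlands Central Bureau of Statistics.

van Veelen, M. (2002). An impossibility theorem concerning multilateral international comparison of volumes. *Econometrica*, 70, 369–375.

Varian, H. R. (1983). Non-parametric tests of consumer behaviour. *Review of Economic Studies*, 50, 99–110.

Wu, H. (2025). International comparisons: Multilateral indices and nonparametric welfare bounds. arXiv:2504.16654.

## Appendix A. Mathematical Toolkit

### A.1. The Lexicographic Problem

The following argument is of the type used by Schmeidler (1969) for the nucleolus.

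**Lemma A.1.** *For every real matrix $v$, the lexicographic problem on $\mathcal F_1$ or on $\mathcal F_2$ has exactly one solution. It is the only feasible matrix that beats every other feasible matrix.*

*Proof.* Both sets are nonempty, closed and convex. Every $X\in\mathcal X$ satisfies

$$X_{jk}+X_{kj}=X_{jj}+X_{kk}+D_{jk}.$$

So a lower bound on the entries defines a compact subset of $\mathcal F_1$, and an upper bound on the diagonal defines a compact subset of $\mathcal F_2$. The first nontrivial stage of each problem therefore has a nonempty compact set of solutions. Each later stage optimizes a continuous function on a nonempty compact set. Hence a solution $X$ exists.

Suppose that $X$ does not beat some feasible $X'\ne X$, and let $Z=(X+X')/2$.

If the diagonals of $X$ and $X'$ agree, let $\mu$ be the smallest entry of $X$ among the positions where the matrices differ. In these positions both matrices are at least $\mu$ and are unequal, so $Z>\mu$ there. Elsewhere $Z=X$. Thus $Z$ has the same diagonal as $X$, the same entries below $\mu$, and fewer entries equal to $\mu$. This contradicts the optimality of $X$.

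If the diagonals differ, let $\mu$ be the largest $X_{kk}$ with $X_{kk}\ne X'_{kk}$. By the same reasoning, $Z$ has the same diagonal entries above $\mu$ as $X$, and fewer equal to $\mu$. This is again a contradiction.

So every solution beats every other feasible matrix. Two matrices cannot beat each other, which gives both uniqueness statements. ∎

### A.2. Afriat's Inequalities

The next result is standard (Afriat, 1981; Diewert, 1973; Varian, 1983).

**Lemma A.2.** *Positive volumes form a true index if and only if they satisfy (1).*

*Proof.* Suppose that $U$ generates the data. The basket $q^k/L_{jk}$ is affordable in country $j$, so $U(q^k)/L_{jk}\le U(q^j)$.

Conversely, given (1), put $U(q)=\min_jQ_j\,(p^j\cdot q)/V_{jj}$. Then $U(q^k)=Q_k$, and $U(q)\le Q_k$ whenever $p^k\cdot q\le V_{kk}$. ∎

### A.3. Realization of Value Tables

**Lemma A.3.** *If $N\ge M$, every positive $M\times M$ matrix $V$ is the value table of a strictly positive data set.*

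*Proof.* For $N=M$, let the baskets be the columns of $\mathbf q=I+t\mathbf 1\mathbf 1^\top$, and let the price vectors be the rows of $V\mathbf q^{-1}$. Both are strictly positive for small $t>0$. For $N>M$, divide one commodity into several with the same price. ∎
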